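\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bc}{\mathbf c}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Wave packets and exponential sums for $\mathrm{GL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aggarwal, Holowinsky, Lin and Qi bounded $\mathrm{GL}_2$ exponential sums of length $N$, with a smooth phase of size $T$ and an arbitrary linear term, by $T^{1/3}N^{1/2+\ep}+N^{1+\ep}T^{-1/6}$. We replace the second term by $N^\ep\min\{\sqrt{NT},N/\sqrt T\}$. The resulting bound is optimal for $T\le N^{3/5}$, and the second term disappears under a curvature condition that excludes the square-root phase. We also prove a power saving for all $T\le N^{2-\eta}$. This holds with no lower bound on any derivative of the phase, uniformly in a quadratic term, and in almost all intervals of length $N^\eta$.
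\end{abstract}

\maketitle

\section{Introduction}

Exponential sums weighted by the coefficients of a cusp form go back to Wilton. Let
\[
g(\tau)=\sum_{n\ge1}\lambda_g(n)n^{(k-1)/2}e(n\tau),\qquad e(\tau)=e^{2\pi i\tau},
\]
be a holomorphic newform of weight $k$, level $M$ and any nebentypus. Wilton's estimate says that, uniformly for real $\gamma$,
\begin{equation}\label{wilton}
\sum_{n\le N}\lambda_g(n)e(\gamma n)\ll N^{1/2}\log 2N .
\end{equation}
Its nonlinear counterpart is the sum
\[
S(N)=\sum_{N\le n\le 2N}\lambda_g(n)e(f(n))V(n/N),
\]
where
\begin{equation}\label{phase}
f(x)=T\phi(x/N)+\gamma x,\qquad |\phi''|\gg1,\qquad \phi^{(j)}\ll_j1\quad(j\ge1),
\end{equation}
for a real $\phi\in C^\infty(1/2,5/2)$. The Rankin--Selberg formula $\sum_{n\le N}|\lambda_g(n)|^2\sim c_gN$ gives $S(N)\ll N$ for bounded $V$. Extending work of Jutila \cite{Ju}, Aggarwal, Holowinsky, Lin and Qi \cite[Theorem 1.1, Corollary 1.2]{AHLQ} proved for weights of bounded variation that
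\begin{equation}\label{old}
S(N)\ll T^{1/3}N^{1/2+\ep}+N^{1+\ep}T^{-1/6}.
\end{equation}
The second term dominates when $T<N$, and the bound is trivial when $T\ge N^{3/2}$. We improve \eqref{old} at both ends.

\subsection*{The wave packet transform}
In place of a $\delta$-method we use a function $\Psi(\tau,v)$, with $\tau\in\mathbb H$ and $v\in\mathbb R^2$, that records the correlation of $\lambda_g$ with Gaussians in $\sqrt n$. It is exactly invariant under $\Gamma_1(M)$. The sum $S(N)$ becomes an integral of $\Psi$ near a plane curve.

For $T\le N$ we estimate how much the modular translates of this curve overlap. For larger $T$, a large value of $S(N)$ would make $\Psi$ correlate with its images under a Hamiltonian flow, and hence under all modular conjugates of that flow. We rule this out by studying three conjugates at once.

The first argument is a geometric relative of Jutila's method, and it counts overlaps as C\'ordoba does in \cite{Co}. The second uses the flattening method of Bourgain and Gamburd \cite{BG}, and it reaches small scales through iterated commutators, as in Dolgopyat's work \cite{Do}. Our fourth moment bound for $\Psi$ adapts an idea of Bernstein and Reznikov \cite[\S2.6]{BR}. For the phase space view of automorphic forms, see Nelson and Venkatesh \cite{NV}.

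\subsection*{Main results}

\begin{thm}\label{A}
Let $N,T\ge1$, let $f$ satisfy \eqref{phase}, and let $V$ be supported in $[1,2]$ with total variation $O(1)$. Then, uniformly in $\gamma$,
\begin{equation}\label{new}
S(N)\ll T^{1/3}N^{1/2+\ep}+N^\ep\min\big\{\sqrt{NT},\,N/\sqrt T\big\}.
\end{equation}
If moreover $|3\phi''(x)+2x\phi'''(x)|\gg1$, then the second term may be omitted.
\end{thm}

This saves a power over \eqref{old} whenever $T\le N^{1-\eta}$. For $T\le N^{3/5}$ the second term of \eqref{new} dominates, and the next result shows that \eqref{new} is then optimal up to $N^\ep$.

\begin{prop}\label{sharp}
Let $\phi(x)=\sqrt x$, and fix a nonzero $V\ge0$ in $C_c^\infty(1,2)$. If $N$ is large and $N^\ep\le T_0\le N^{1-\ep}$, then there are $T\asymp T_0$ and $\gamma$ for which $|S(N)|\gg\min\{\sqrt{NT},N/\sqrt T\}$.
\end{prop}

The second theorem enlarges the range of $T$. It also dispenses with the hypotheses on $\phi''$ and on the variation of $V$.

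\begin{thm}\label{B}
For each $\eta>0$ there is $\delta=\delta(\eta)>0$ with the following property. Let $f$ be real and smooth on $[N,2N]$, with
\begin{equation}\label{third}
f^{(j)}(x)\ll_j N^{2-\eta-j}\qquad(j\ge3).
\end{equation}
Let $V$ be a function on $[1,2]$ with $|V|\le1$ and Lipschitz constant at most $N^{1-\eta}$. Then
\[
S(N)\ll N^{1-\delta}.
\]
\end{thm}

Condition \eqref{third} covers every phase \eqref{phase} with $T\le N^{2-\eta}$. By approximating indicator functions and summing by parts, the conclusion extends to weights of bounded variation. The condition on $V$ is essentially best possible, since with Lipschitz constant $2N$ one can make every term of $S(N)$ nonnegative.

One would like a power saving whenever $T$ is at most a fixed power of $N$, and we have not proved this. By the truncated Vorono\"\i{} formula, a uniform saving for $\phi(x)=\sqrt x$ and $T\le N^{2+\eta}$ would already lower the exponent in $\sum_{n\le x}\lambda_g(n)\ll x^{1/3+\ep}$. Our $\delta$ is effective but very small. Theorem \ref{A} does not improve the exponent $1/3$ of $T$; for special phases this is done in \cite{HMQ,SW}.

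\subsection*{Examples}

\begin{cor}\label{mono}
Fix $\alpha\ne0$ and $\beta>0$. If $\beta\neq1/2$, then uniformly in $\gamma$
\begin{equation}\label{mono1}
\sum_{n\le N}\lambda_g(n)e(\alpha n^\beta+\gamma n)\ll N^{\frac12+\frac\beta3+\ep}.
\end{equation}
If $\beta<2$, then for some $\delta=\delta(\beta)>0$ and uniformly in $\gamma,\gamma'$,
\begin{equation}\label{mono2}
\sum_{n\le N}\lambda_g(n)e(\alpha n^\beta+\gamma'n^2+\gamma n)\ll N^{1-\delta}.
\end{equation}
\end{cor}

This follows by dyadic subdivision, since $\phi(x)=x^\beta$ has $3\phi''+2x\phi'''=\beta(\beta-1)(2\beta-1)x^{\beta-2}$. The case $\beta=1$ is \eqref{wilton}.

Jutila \cite[Theorem 4.6]{Ju} proved \eqref{mono1} for $M=1$, $\gamma=0$ and $3/4<\beta<3/2$. For $\beta<1$ and arbitrary $\gamma$, the earlier exponents known to us are Godber's $\frac12+\frac\beta2$ \cite{Go} and the $1-\frac\beta6$ of \cite{AHLQ}. When $\gamma=0$ and $\beta<3/4$, Ren and Ye \cite{RY} have a stronger bound. The exception $\beta=1/2$ is the resonance found by Iwaniec, Luo and Sarnak \cite{ILS}.

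The closest predecessor of Theorem \ref{B} is the work of Holowinsky, Munshi and Qi \cite{HMQ}, which reaches $T=N^\beta$ with $\beta<1.63651\ldots$ for logarithmic and monomial phases. Uniformity for quadratic polynomial phases is due to Pitt \cite{Pi}.

\subsection*{Application: almost all short intervals}

\begin{cor}
Let $f$ satisfy \eqref{third}, and let $L$ be an integer with $N^\eta\le L\le N$. Then
\[
\sum_{N\le x\le 2N-L}\Big|\sum_{x<n\le x+L}\lambda_g(n)e(f(n))\Big|\ll LN^{1-\delta}.
\]
\end{cor}

Indeed, remove the absolute values by unimodular factors $\epsilon_x$, put $V(n/N)=(2L)^{-1}\sum_{n-L\le x<n}\epsilon_x$, interpolate linearly, and apply Theorem \ref{B}.

\subsection*{Notation}
Throughout, $N$ is large. Implied constants may depend on $g,\ep,\eta$ and the constants in the hypotheses. We write $A\lessapprox B$ for $A\ll N^{O(\ep)}B$, and call a quantity negligible if it is $O(N^{-A})$ for every $A$. Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$, let $\cF$ be its usual fundamental domain, and put $n(r)=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$.

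\section{The wave packet transform}

\subsection{The Cohen--Kuznetsov series}
The group $\mathrm{SL}_2(\mathbb R)$ acts on $\tau=x+iy\in\mathbb H$ and on column vectors $v=(w,u)^t$. Put
\[
z=w-u\tau,\qquad \rho(\tau,v)=|z|^2/y,\qquad \xi=w/u,\qquad [v,v']=uw'-wu'.
\]
A matrix $\fm$ with lower row $(c,d)$ sends $z$ to $z/(c\tau+d)$ and $uz$ to $uz+cz^2/(c\tau+d)$. It preserves $\rho$, the form $[\,\cdot\,,\cdot\,]$, and the measure $dm=y^{-2}dx\,dy\,dv$.

For a cusp form $G$ of weight $l$, set
\[
\widetilde G(\tau,z)=\sum_{n\ge0}\frac{(2\pi iz^2)^nG^{(n)}(\tau)}{n!\,(n+l-1)!}.
\]
We use two standard identities \cite[\S5.2]{Za}:
\begin{gather}
\widetilde G\Big(\fm\tau,\frac z{c\tau+d}\Big)=(c\tau+d)^l\,e\Big(\frac{cz^2}{c\tau+d}\Big)\widetilde{G|\fm}(\tau,z),\label{CK}\\
G^*(\tau,z):=e^{\pi z^2/y}\widetilde G(\tau,z)=\sum_{n\ge0}\frac{(2\pi iz^2)^n\partial^nG(\tau)}{n!\,(n+l-1)!}.\label{star}
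\end{gather}
Here $\partial$ is the raising operator, equal to $\partial/\partial\tau+l/2iy$ in weight $l$.

For $G$ of weight $k$ define
\begin{equation}\label{Psi}
\Psi_G(\tau,v)=\rho^{-1/4}z^ke(-uz)\widetilde G(\tau,z)=\rho^{-1/4}e^{-\pi\rho}z^kG^*(\tau,z).
\end{equation}
By \eqref{CK}, $\Psi_G(\fm\tau,\fm v)=\Psi_{G|\fm}(\tau,v)$. We write $\Psi=\Psi_g$ and $\bPsi=(\Psi_{g|\fm})_{\fm\in\Gamma_1(M)\backslash\Gamma}$. Thus $\Gamma$ permutes the components of $\bPsi$.

\begin{lem}\label{cov}
Let $\nabla=d-2\pi i[v,dv]$, acting in $v$. If $\rho(\tau,v)\ge4$ and $\rho(\tau,v_1)\le1$, then
\[
|\nabla_{v_1}\Psi_G(\tau,v)|^4\ll\int_{\rho(\tau,v')\le1}|\Psi_G(\tau,v+v')|^4dv'.
\]
\end{lem}

\begin{proof}
We have $\mathrm{Im}(\bar zz')=y[v,v']$. So $e(-[v,v'])\Psi_G(\tau,v+v')$ equals $e^{-\pi|z'|^2/y}|1+z'/z|^{-1/2}$ times a holomorphic function of $z'$. Apply Cauchy's estimate on $|z'|^2\le y$.
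\end{proof}

\subsection{A reproducing formula}
If $G(\tau)=\sum_{\mu>0}\lambda_G(\mu)\mu^{(k-1)/2}e(\mu\tau)$, the power series of $J_{k-1}$ gives
\begin{equation}\label{four}
\Psi_G=\sum_\mu\lambda_G(\mu)\,\omega(\sqrt\mu z)\,\psi_\mu,
\end{equation}
where
\begin{gather*}
\psi_\mu=(y/\mu)^{1/4}e\big(\mu\xi+(\tau-\xi)(\sqrt\mu-u)^2\big),\\
\omega(\zeta)=(2\pi)^{1-k}\zeta|\zeta|^{-1/2}J_{k-1}(4\pi\zeta)e(-2\zeta).
\end{gather*}
The action of $n(r)$ multiplies the $\mu$-th term by $e(\mu r)$. From $J_{k-1}(\zeta)\ll|\zeta|^{-1/2}e^{|\mathrm{Im}\,\zeta|}$ we get
\begin{equation}\label{gauss}
\omega(\sqrt\mu z)\psi_\mu\ll(y/\mu)^{1/4}\exp\big(-2\pi y(\sqrt\mu-|u|)^2\big).
\end{equation}
For large $\zeta$ in the sector $|\mathrm{Re}\,\zeta|\le-4\,\mathrm{Im}\,\zeta$, Hankel's expansion \cite[\S7.2]{Wa} shows that $|\omega(\zeta)|\asymp1$ and that the derivatives of $\omega$ of order $j$ are $O(|\zeta|^{-j})$.

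Let $a(n)\ll1$ be supported in $[N,2N]$. For $u\asymp\sqrt N$, $N^{\ep-1}\le y\le1$ and $|x-\xi|\le4y$, define
\[
\Theta(\tau,v)=\sum_n\overline{a(n)}\,\psi_n\big/\,\overline{\omega(\sqrt nz)} .
\]

\begin{lem}\label{repro}
Fix $y$ and $x-\xi$ as above. Let $0\le\chi(u)\le1$ be supported on $u\asymp\sqrt N$, and equal to $1$ within $y^{-1/2}\log N$ of every $\sqrt n$ with $a(n)\ne0$. Then, up to a negligible error,
\[
\int\chi(u)\int_{\mathbb R/\mathbb Z}\Psi\overline\Theta\,d\xi\,u\,du=\frac12\sum_n\lambda_g(n)a(n).
\]
The corresponding integrals of $|\Psi|^2$ and $|\Theta|^2$ are $O(N)$.
\end{lem}

\begin{proof}
By Parseval, the inner integral is $\sum\lambda_g(n)a(n)|\psi_n|^2$, and $\int_{\mathbb R}|\psi_n|^2u\,du=\frac12$. The last assertion follows in the same way from \eqref{gauss} and the Rankin--Selberg bound.
\end{proof}

\subsection{The fourth moment}

\begin{lem}\label{L4}
For large $R$,
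\[
\int_{\tau\in\cF,\ R\le\rho\le2R}|\bPsi|^4\,dm\ll R .
\]
The same bound holds for $|\bPsi|^2$.
\end{lem}

\begin{proof}
Let $\mathbb E_\rho$ denote the mean over $\tau\in\Gamma_1(M)\backslash\mathbb H$ and $|z|^2=\rho y$. Since $dv=\frac12d\rho\,d\arg z$, it suffices to prove $\mathbb E_\rho|\Psi|^4\ll1$.

For a cusp form $G$ of weight $l$, the Petersson norms satisfy
\[
\|\partial^nG\|^2=4^{-n}n!\,l(l+1)\cdots(l+n-1)\|G\|^2 .
\]
So \eqref{star} gives
\begin{equation}\label{L2}
\mathbb E_\rho|z^lG^*|^2=b(G)\,\rho I_{l-1}(2\pi\rho),
\end{equation}
with $b(G)\ge0$ independent of $\rho$.

Let $P_j$ be the Jacobi polynomial $P_j^{(k-1,k-1)}$, rescaled so that $P_j(1)=1$. Then $P_j(0)\ll(1+j)^{1/2-k}$. Apply Bateman's expansion of a product of two Bessel functions \cite[\S11.6]{Wa} to each pair of Fourier terms of $\widetilde g$. For $0\le a\le1$ this yields
\[
g^*(\tau,\sqrt a\,z)\,g^*(\tau,\sqrt{1-a}\,z)=\sum_{j\ge0}P_j(2a-1)\,z^{2j}G_j^*(\tau,z).
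\]
Here $G_j$ does not depend on $a$. It is a constant multiple of the Rankin--Cohen bracket $[g,g]_j$, a cusp form of weight $2k+2j$.

Let $Q_a(\rho)$ be the mean square of $z^{2k}$ times the left side. For fixed $n$ the forms $\partial^{n-j}G_j$ are orthogonal, because their Laplace eigenvalues are distinct. Hence \eqref{L2} gives
\[
Q_a(\rho)=\rho^{1/2}e^{2\pi\rho}\sum_jP_j(2a-1)^2\,b(G_j)\,i_j(\rho),
\]
where
\[
i_j(\rho)=\sqrt\rho\,e^{-2\pi\rho}I_{2k+2j-1}(2\pi\rho)=\frac{\sqrt\rho}\pi\int_0^\pi e^{2\pi\rho(\cos t-1)}\cos((2k+2j-1)t)\,dt.
\]
We have $0\le i_j\ll1$, and $i_j\gg1$ when $j$ is at most a small multiple of $\sqrt\rho$.

At $a=1$ the second factor is $g/(k-1)!$, and $y^{k/2}g$ is bounded. So $Q_1(\rho)\ll\rho^{k+1/2}e^{2\pi\rho}$ by \eqref{L2}. Consequently
\[
\sum_jb(G_j)i_j(\rho)\ll\rho^k,\qquad\sum_{j\le Y}b(G_j)\ll Y^{2k}\quad(Y\ge1).
\]
Using the first bound for $j>\sqrt\rho$ and the second for $j\le\sqrt\rho$, we obtain $Q_{1/2}(\rho)\ll\rho e^{2\pi\rho}$. By \eqref{Psi}, this says that $\mathbb E_{\rho/2}|\Psi|^4\ll1$.
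\end{proof}

\section{Application of the Cauchy inequality and the Parseval identity}

In this section we prove Theorem \ref{A} and Proposition \ref{sharp}.

\subsection{Reductions}
By partial summation we may take $V$ to be the indicator function of an interval. On intervals of length $N/\sqrt T$, the phase differs from a linear function by a function of variation $O(1)$. Thus \eqref{wilton} shows that an interval of length $L$, with any weight of bounded variation, contributes
\begin{equation}\label{short}
\lessapprox\sqrt N\,(1+L\sqrt T/N).
\end{equation}
In particular $S(N)\lessapprox\sqrt{NT}$. In view of this and \eqref{old}, we may assume $N^{\ep_0}\le T\le N$, with $\ep$ much smaller than $\ep_0$. Put
\[
J=T^{1/3},\qquad \tau_0=\gamma+iT/N,\qquad \|v\|^2=\rho(\tau_0,v)/T,
\]
and consider the curve
\[
\bc(t)=t\sqrt N\,\big(f'(Nt^2),1\big)^t .
\]
The functions $(w-\gamma u)\sqrt N/T$ and $u/\sqrt N$ are orthonormal coordinates for $\|\cdot\|$. In these coordinates $dv$ is $T$ times the Euclidean area, and $\bc(t)$ is $(t\phi'(t^2),t)$. So $\|\bc^{(j)}\|\ll_j1$, and
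\begin{equation}\label{trans}
[\bc,\bc']=2Tt^3\phi''(t^2),\qquad[\bc',\bc'']=2Tt\big(3\phi''(t^2)+2t^2\phi'''(t^2)\big).
\end{equation}

Choose $\fm_0\in\Gamma$ with $\fm_0\tau_0\in\cF$, and let $y_0=\mathrm{Im}\,\fm_0\tau_0$. Then $1\ll y_0\le N/T$. Let $u_0(v)$ be the lower entry of $\fm_0v$. The linear form $\ell=\sqrt{y_0/T}\,u_0$ has norm $1$. With $n_0(r)=\fm_0^{-1}n(r)\fm_0$ we have
\begin{equation}\label{para}
n_0(r)v=v+r\,\ell(v)\,\mathbf e/y_0,\qquad\text{where }\|\mathbf e\|=1,\ \ell(\mathbf e)=0.
\end{equation}

Put $U(t)=\ell(\bc(t))$. By \eqref{trans}, $|U|+|U'|\gg1$. So the set where $|U|<N^{2\ep}/J$ consists of $O(1)$ intervals of length $\lessapprox1/J$. Writing $n=Nt^2$, we may discard any interval in $t$ of this length, by \eqref{short}. After applying Lemma \ref{part} to $U'$, it suffices to treat one interval $I\subset[1,\sqrt2]$ such that
\begin{equation}\label{Ulow}
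|I|\ge1/J,\qquad |U|\ge N^{2\ep}/J\ \text{ on }I,\qquad \int_I\frac{dt}{|U(t)|}\ll\log N,
\end{equation}
and such that one of the following holds:
\begin{enumerate}
\item[(I)] $y_0\le J$, and either $|U'|\ge y_0/J$ on $I$ or $|I|\le1/y_0$;
\item[(II)] $|U'|\ll\min\{1,y_0/J\}$ on $I$, and $|I|\ge1/y_0$.
\end{enumerate}
Again by \eqref{short}, we may replace $V$ by a smooth weight supported where $t\in I$, with $V^{(j)}\ll_jJ^j$.

\subsection{Passage to wave packets}
Apply Lemma \ref{repro} with $a(n)=V(n/N)e(f(n))$. Integrate over $|x-\xi|\le Y$ and $Y\le y\le2Y$, where $Y=J^2/N$; this set has hyperbolic area $1$.

Write $\Theta=\sum_nA(n)e(n\xi-f(n))$. The amplitude satisfies
\[
A^{(j)}(n)\ll_j(J/N)^{j+1/2}\exp\big(-Y(\sqrt n-u)^2\big).
\]
By Poisson summation and integration by parts, $\Theta$ is negligible unless $\xi$ lies within $N^{\ep/2}Y$ of $f'(u^2)$ modulo $1$. In that case the second derivative test gives $\Theta\ll(J/N)^{1/2}N/\sqrt T=\sqrt N/J$. We take the period of $\xi$ centred at $f'(u^2)$.

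For a set $E$ on which $\|v\|\asymp1$, write
\[
\cR(E)=\{(\tau,v):v\in E,\ \rho(\tau,v)\asymp J^2,\ \mathrm{dist}(\tau,\tau_0)\le\log J+O(1)\}.
\]
The fibre over each $v$ has hyperbolic area $O(1)$. To see this, use invariance to arrange $\tau_0=i$ and $u=0$; the conditions then force $y\asymp J$ and $x\ll J$.

From now on, let $E$ be the $N^\ep/J$-neighbourhood of $\bc(I)$. Its area is $|E|\lessapprox T/J=J^2$, and we have shown that
\begin{equation}\label{toR}
S(N)\ll\frac{\sqrt N}J\int_{\cR(E)}|\Psi|\,dm+1 .
\end{equation}

\subsection{Case (I): counting overlaps}
Let $\|\fm\|$ be the operator norm for $\|\cdot\|$, so that $2\log\|\fm\|=\mathrm{dist}(\tau_0,\fm\tau_0)$. If $\cR(E)$ meets $\fm^{-1}\cR(E)$, then $\|\fm\|\ll J$. Folding to $\cF$ and applying Cauchy's inequality and Lemma \ref{L4}, we get
\begin{equation}\label{cordoba}
\Big(\int_{\cR(E)}|\Psi|\,dm\Big)^2\ll J^2\sum_{\fm\in\Gamma,\ \|\fm\|\ll J}|E\cap\fm^{-1}E| .
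\end{equation}

If $\|\fm\|\le R\ll J$, the entries of $\fm_0\fm\fm_0^{-1}$ satisfy
\begin{equation}\label{entries}
a,d\ll R,\qquad b\ll Ry_0,\qquad c\ll R/y_0 .
\end{equation}
Using the divisor bound when $bc\neq0$, we find $\lessapprox R^2+Ry_0$ such matrices.

\begin{lem}
If $R=\|\fm\|$ exceeds a suitable constant $C_0$, then $|E\cap\fm^{-1}E|\lessapprox J/R$.
\end{lem}

\begin{proof}
By \eqref{trans}, $\bc$ is a polar graph, uniformly transverse to the radii. Extend it to a closed $C^1$ curve with the same property. Let $q(v)$ be homogeneous of degree one and equal to $1$ on this curve. Then $q(v)\asymp\|v\|$, and $q$ has bounded gradient.

A point of $E\cap\fm^{-1}E$ has the form $r\bc(t)$, with $|r-1|\lessapprox1/J$ and $|q(\fm\bc(t))-1|\lessapprox1/J$. The relevant $t$ lie in $O(1)$ arcs on which $\|\fm\bc\|\asymp\|\bc\|$. On these arcs $\|\fm\bc'\|\asymp R$, while $|[\fm\bc,\fm\bc']|\asymp T$. Hence $\fm\bc'=A\,\fm\bc+O(1)$ with $|A|\asymp R$. Euler's identity now gives
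\[
\Big|\frac d{dt}q(\fm\bc(t))\Big|=|Aq(\fm\bc)+O(1)|\asymp R .
\]
So $t$ lies in a set of measure $\lessapprox1/(JR)$, and the area is $\lessapprox T/(J^2R)=J/R$.
\end{proof}

Summing dyadically, the matrices with $\|\fm\|>C_0$ contribute $\lessapprox J^2+Jy_0\ll J^2$ to the sum in \eqref{cordoba}.

By \eqref{entries}, all but $O(1)$ of the remaining matrices are $\pm n_0(l)$ with $l\in\mathbb Z$. In case (I), two points of $E$ with the same value of $\ell$ are at distance $\lessapprox1/y_0$. So \eqref{para} shows that for each $v\in E$ there are $\lessapprox1/|\ell(v)|$ integers $l$ with $\pm n_0(l)v\in E$. By \eqref{Ulow}, these matrices also contribute $\lessapprox J^2$. Therefore
\begin{equation}\label{caseI}
\int_{\cR(E)}|\Psi|\,dm\lessapprox J^2 .
\end{equation}

\subsection{Case (II): averaging in the cusp}
The form $G=g|\fm_0^{-1}$ is a cusp form for $\Gamma(M)$. Its frequencies lie in $M^{-1}\mathbb N$, and $\lambda_G(\mu)\ll\mu^\ep$ by Deligne (Deligne--Serre if $k=1$).

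Let $(\tau,v)$ lie in a set of the form $\cR(\cdot)$, and put $y'=\mathrm{Im}\,\fm_0\tau$. Then $y'\gg1/J$ and $u_0^2y'\le\rho\ll J^2$. By \eqref{four}, \eqref{gauss} and Parseval,
\[
\int_0^M|\Psi(n_0(r)\tau,n_0(r)v)|^2dr\lessapprox1+\sum_{\mu\in M^{-1}\mathbb N}\sqrt{y'/\mu}\,\exp\big(-4\pi y'(\sqrt\mu-|u_0|)^2\big).
\]
The terms with $\sqrt\mu\le|u_0|/2$ contribute $O(1)$. By comparison with an integral, so do the others, except for the nearest $\mu$ on each side of $u_0^2$. Each of these two terms is $\ll\min\{J/u_0^2,|\mu-u_0^2|^{-1}\}$. Hence
\begin{equation}\label{cusp}
\int_0^M|\Psi(n_0(r)\tau,n_0(r)v)|\,dr\lessapprox\mathcal E(\ell(v)),
\end{equation}
where
\[
\mathcal E(s)=1+\min\Big\{\frac{\sqrt{y_0}}{J|s|},\ \mathrm d\Big(\frac{MTs^2}{y_0}\Big)^{-1/2}\Big\}
\]
and $\mathrm d$ is the distance to the nearest positive integer.

Cut $I$ into intervals of length $\asymp L=\max\{1/y_0,1/J\}$. On each of them $U$ varies by $O(1/J)$. So the corresponding part of $E$ lies in a set
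\[
Q=\{v:\|v\|\asymp1,\ |\ell(v)-U(t)|\ll N^\ep/J,\ \|v-\bc(t)\|\ll N^\ep L\},
\]
with $t$ any point of the interval. By \eqref{para}, for $|r|\le M$ the matrix $n_0(r)$ maps $\cR(Q)$ into a set of the same shape with larger constants. We may therefore average over $r$ and use \eqref{cusp}. This gives
\[
\int_{\cR(E)}|\Psi|\,dm\lessapprox T\int_{|s|\ll N^\ep/J}\int_I\mathcal E(U(t)+s)\,dt\,ds .
\]
By \eqref{Ulow}, the inner integral is $\lessapprox1+\sqrt{y_0}/J$. Thus
\begin{equation}\label{caseII}
\int_{\cR(E)}|\Psi|\,dm\lessapprox J^2+J\sqrt{y_0}.
\end{equation}

Now suppose that $|3\phi''+2x\phi'''|\gg1$, so that $|U'|+|U''|\gg1$ by \eqref{trans}. For $0<\kappa\le1/2$, the set of $s'\ll1$ with $\mathrm d(Xs'^2)\le\kappa$ has measure $O(\kappa)$, uniformly in $X>0$. Its preimage under $U+s$ has measure $O(\sqrt\kappa)$, as one sees by treating the points with $|U'|\le\sqrt\kappa$ separately. Since $\mathcal E\le N$ in our range, the inner integral is $O(\log N)$. So the term $J\sqrt{y_0}$ may be dropped from \eqref{caseII}.

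\subsection{Conclusion}
By \eqref{toR}, \eqref{caseI} and \eqref{caseII},
\[
S(N)\lessapprox\sqrt N(J+\sqrt{y_0})\le T^{1/3}N^{1/2}+N/\sqrt T,
\]
and the last term is absent under the extra hypothesis. Together with $S(N)\lessapprox\sqrt{NT}$, this proves Theorem \ref{A}.

For Proposition \ref{sharp}, take $\gamma=1/c$ and $T=2\sqrt{mN/M}/c$, where $c,m\ge1$ are integers and $(c,M)=1$. The Vorono\"\i{} formula \cite[Lemma 2.1]{AHLQ} gives
\[
S(N)=\frac{2\pi N}{c\sqrt M}\sum_{n\ge1}\epsilon_n\overline{\lambda_g(n)}\int V(x)e(T\sqrt x)J_{k-1}\big(2\pi T\sqrt{nx/m}\big)\,dx,\qquad|\epsilon_n|=1 .
\]
If $T/m\gg N^\ep$, integration by parts shows that the terms $n\ne m$ are negligible. For $n=m$ the integral has absolute value $\asymp T^{-1/2}$. So $|S(N)|\gg N/(c\sqrt T)$, provided $|\lambda_g(m)|\gg1$.

If $T_0\le\sqrt N$, take $m=1$ and $c\asymp\sqrt N/T_0$. Otherwise take $c=1$, and use the Rankin--Selberg formula to find $m\asymp T_0^2/N$ with $|\lambda_g(m)|\gg1$. This proves the proposition.

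\section{Averages along three Hamiltonian flows}

\subsection{The operators}
We now pass to the variable $p=v/\sqrt N$, in which $\nabla=d-2\pi iN[p,dp]$. In this section $(w,u)$ are the coordinates of $p$, and norms refer to $dp$. For real $h\in C_c^\infty(\mathbb R^2)$ define
\[
X_h=\tfrac12(h_u\partial_w-h_w\partial_u),\qquad\{h,h'\}=X_hh',\qquad\cL_h=\nabla_{X_h}+2\pi iNh .
\]
These are the Kostant--Souriau operators. The operator $\cL_h$ describes the action of the vector field
\[
\widehat X_h=X_h+(h-[p,X_h])\,\partial_\vartheta
\]
on functions $e(N\vartheta)\Phi(p)$ on $\mathbb R^3$. A direct calculation shows that the commutator of $\widehat X_h$ and $\widehat X_{h'}$ is $\widehat X_{\{h,h'\}}$.

The operator $e^{t\cL_h}$ is composition with an area-preserving map, followed by multiplication by a unimodular function. So it preserves every $L^q$ norm. Since $X_hh=0$, multiplication by $h$ commutes with the unitary group generated by $\nabla_{X_h}$. Hence
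\begin{equation}\label{mult}
\|e^{t\cL_h}\Phi-e(tNh)\Phi\|_2\le|t|\,\|\nabla_{X_h}\Phi\|_2 .
\end{equation}

Fix $0<\theta\le1/100$, and put
\[
H=\lfloor N^\theta\rfloor,\qquad\Delta=H^{1/100},\qquad D=\lceil10/\theta\rceil .
\]
Let $h_1,h_2,h_3$ be supported in a fixed disc, with
\begin{equation}\label{hbound}
\partial^\alpha h_i\ll_\alpha H^{-4}\Delta^{|\alpha|},
\end{equation}
and define
\[
\cA_i=\sum_{|j|<H}\frac{H-|j|}{H^2}\,e^{j\cL_{h_i}} .
\]
Let $\cW$ consist of the brackets $\{h_{i_1},\{h_{i_2},\dots,h_{i_j}\}\cdots\}$ of degree $1\le j\le D$, together with one linear combination $W_0$ of $h_1,h_2,h_3$ whose coefficients are integers of size at most $\Delta$. An element of degree $j$ satisfies
\begin{equation}\label{Wbound}
\partial^\alpha W\ll_\alpha H^{-3j}\Delta^{|\alpha|}.
\end{equation}
Call a point $p$ \emph{regular} if
\begin{equation}\label{reg}
|\partial^\alpha W(p')|\le\Delta^6\big(|dW(p)|+N^{-2}\big)
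\end{equation}
for all $W\in\cW$, $1\le|\alpha|\le3$ and $|p'-p|\le\Delta^{-2}$. By Lemma \ref{remez}, the irregular points of the disc have measure $O(\Delta^{-c})$, where $c=c(\theta)>0$.

\begin{prop}\label{dyn}
Let $\Phi$ be smooth and supported in the disc. Suppose that at each regular point $p$ of its support, some $W\in\cW$ satisfies
\begin{equation}\label{window}
H^2N^{-1}\le|dW(p)|\le H^{-2}N^{-1/2}.
\end{equation}
Then, for some $\delta_0=\delta_0(\theta)>0$,
\[
\|\cA_1\cA_2\cA_3\Phi\|_2\ll N^{-\delta_0}\|\Phi\|_*,\qquad\|\Phi\|_*=\|\Phi\|_4+N^{-1/2}\|\nabla\Phi\|_4 .
\]
\end{prop}

\subsection{Words in a nilpotent group}
Let $\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_D$ be the free $D$-step nilpotent Lie algebra over $\mathbb Q$ on $\mathsf x_1,\mathsf x_2,\mathsf x_3$. Put $D'=\sum j\dim\mathfrak n_j$, and choose a basis of iterated brackets. Each $W\in\cW$ has a formal counterpart $\mathsf W\in\mathfrak n$.

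A \emph{letter} is an element $\exp(t\mathsf W)$ with $t\in\mathbb Z$ and $|t|\le H$; for $W=W_0$ we require $|t|\le H/\Delta$. We attach to it the operator $e^{t\cL_W}$. Let $\cB_r\subset\exp\mathfrak n$ be the set of products of $r$ letters. By the Baker--Campbell--Hausdorff formula, the logarithm of such a product has bounded denominators, and its coordinates of degree $j$ are $O_r(H^j)$. Therefore
\begin{equation}\label{ball}
|\cB_r|\ll_rH^{D'} .
\end{equation}

\begin{lem}\label{words}
If two words of $r$ letters have the same product, then their operators, applied to $\Phi$, differ by $O_r(N^{-1}\|\Phi\|_*)$ in $L^2$.
\end{lem}

\begin{proof}
A word gives a composition of flows on $\mathbb R^3$. Apply it to the three coordinate functions, and expand each flow by Taylor's formula to order $D$. The terms of total degree at most $D$ in the $\widehat X_{h_i}$ depend only on the product in $\exp\mathfrak n$.

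A monomial of degree $j$ has coefficient $O_r(H^j)$. By \eqref{hbound}, it sends a coordinate function to $O(H^{-4j}\Delta^{2j})$. So all other terms, including the remainders, are $O_r(H^{-2D})$. The two diffeomorphisms therefore differ by $O_r(N^{-10})$. The lemma follows, because Morrey's inequality gives $\|\Phi\|_{C^{1/2}}\ll N\|\Phi\|_*$.
\end{proof}

We need the weighted Balog--Szemer\'edi--Gowers theorem in the following form \cite[\S1.4]{Ta}. Let $\nu$ be a finitely supported symmetric probability measure on a group, and suppose that $\|\nu*\nu\|_2\ge\|\nu\|_2/K$ with $K\ge2$. Then there are a symmetric set $A$ containing the identity and an element $x$ such that
\[
\nu(xA)\ge K^{-O(1)},\qquad|A^n|\le K^{O(n)}\|\nu\|_2^{-2}\quad(n\ge1).
\]

Let $\mu$ be the distribution of $\exp(j_1\mathsf x_1)\exp(j_2\mathsf x_2)\exp(j_3\mathsf x_3)$, where the $j_i$ are independent and have the weights in $\cA_i$. Let $\check\mu$ be its image under inversion.

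\begin{lem}\label{flat}
There is $r=r(D)$ such that $\|(\check\mu*\mu)^{*r}\|_2^2\ll H^{1/2-D'}$.
\end{lem}

\begin{proof}
Put $\nu_l=(\check\mu*\mu)^{*2^l}$, and fix a large $L$. The norms $\|\nu_l\|_2$ are non-increasing, and $\|\nu_L\|_2\gg_LH^{-D'/2}$ by \eqref{ball}. So for some $l<L$ the theorem applies to $\nu_l$ with $K=H^{D'/L}$. In the rest of the proof, exponents $O(1)$ depend only on $D$.

Since $\nu_l$ is an average of left translates of $\mu$, some left translate of $A$ has $\mu$-measure at least $K^{-O(1)}$. It thus contains the products given by at least $K^{-O(1)}H^3$ triples $(j_1,j_2,j_3)$. After discarding the triples on sparsely occupied lines, we find a triple such that each of the three coordinate lines through it contains at least $K^{-O(1)}H$ others.

Taking quotients along these lines, we obtain conjugates $\mathsf y_i$ of $\exp\mathsf x_i$ such that $\mathsf y_i^t\in A^2$ for at least $K^{-O(1)}H$ integers $t$ with $0<|t|<2H$.

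Consider a basis bracket $\mathsf W$ of degree $j$. The matching group commutator of $\mathsf y_{i_1}^{t_1},\dots,\mathsf y_{i_j}^{t_j}$ lies in $A^{O(1)}$. Its logarithm is $t_1\cdots t_j\mathsf W$ plus terms of higher degree. By the divisor bound, $t_1\cdots t_j$ takes $\gg K^{-O(1)}H^{j-\ep}$ values. Select one commutator for each value.

Now multiply one selected commutator for each basis bracket, in order of increasing degree. Different choices give different products, since the factors can be recovered one degree at a time. Thus $|A^{O(1)}|\gg K^{-O(1)}H^{D'-1/4}$, and so $\|\nu_l\|_2^2\ll K^{O(1)}H^{1/4-D'}$. Take $L$ large and $r=2^L$.
\end{proof}

\subsection{Proof of Proposition \ref{dyn}}
Normalize $\|\Phi\|_*=1$. Put $\cA=\cA_1\cA_2\cA_3$ and $\nu=(\check\mu*\mu)^{*r}$, with $r$ from Lemma \ref{flat}. For each $\mathsf g\in\cB_{6r+1}$ choose a representing word, and let $\Phi_{\mathsf g}$ be the image of $\Phi$ under its operator. By Lemma \ref{words},
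\begin{equation}\label{expand}
\langle(\cA^*\cA)^r\Phi,\Phi\rangle=\sum_{\mathsf g\in\cB_{6r}}\nu(\mathsf g)\langle\Phi_{\mathsf g},\Phi\rangle+O(N^{-1}).
\end{equation}

Split the last $\Phi$ by a smooth partition of unity with $O(\Delta^{14})$ terms $\varpi\ge0$, each having support of diameter at most $\Delta^{-7}$ and gradient $O(\Delta^7)$. Call $\varpi$ good if its support contains a regular point of $\operatorname{supp}\Phi$. The pieces $\varpi\Phi$ that are not good are supported on irregular points. By H\"older's inequality, together they contribute $O(\Delta^{-c/4})$.

Fix a good $\varpi$, and choose $W$ satisfying \eqref{window} at such a regular point. By \eqref{reg}, $dW$ is constant on $\operatorname{supp}\varpi$ up to a relative error $O(1/\Delta)$. One integration by parts gives
\[
\int\varpi\,e(tNW)\,dp\ll\frac{\Delta^7}{|t|H^2}\qquad(t\ne0).
\]
So the functions $\varpi^{1/2}e(tNW)$, for integers $1\le t\le H/\Delta$, have a Gram matrix of norm $O(1)$.

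For such $t$ and $\mathsf g\in\cB_{6r}$, put $\mathsf g'=\exp(-t\mathsf W)\mathsf g\in\cB_{6r+1}$. By Lemma \ref{words}, \eqref{mult} and \eqref{window},
\begin{align*}
\langle\Phi_{\mathsf g},\varpi\Phi\rangle&=\langle\Phi_{\mathsf g'},e^{-t\cL_W}(\varpi\Phi)\rangle+O(N^{-1})\\
&=\int\Phi_{\mathsf g'}\overline\Phi\,\varpi\,e(tNW)\,dp+O(H^{-1}).
\end{align*}
Square this and sum over $\mathsf g$ and $t$. For fixed $\mathsf g'$, the sum over $t$ is $O(1)$ by Bessel's inequality, because $\|\Phi_{\mathsf g'}\overline\Phi\|_2\le\|\Phi\|_4^2\le1$. By \eqref{ball},
\[
\frac H\Delta\sum_{\mathsf g\in\cB_{6r}}|\langle\Phi_{\mathsf g},\varpi\Phi\rangle|^2\ll H^{D'} .
\]

Cauchy's inequality and Lemma \ref{flat} now show that all the good $\varpi$ contribute $O(\Delta^{15}H^{-1/4})=O(\Delta^{-10})$ to \eqref{expand}. The proposition follows from
\[
\|\cA\Phi\|_2^{2r}\le\langle(\cA^*\cA)^r\Phi,\Phi\rangle\,\|\Phi\|_2^{2r-2}.
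\]

\section{Proof of the power saving}

We now prove Theorem \ref{B}. We may assume $\eta\le1/3$. Take $\theta=\eta/50$, with $H,\Delta,\delta_0$ as above. In this section $J=N^\kappa$, where $\kappa>0$ is sufficiently small in terms of $\theta$ and $\delta_0$. Exponents in $J^{O(1)}$ are absolute.

\subsection{Reductions}
By Dirichlet's theorem there are integers $1\le s_0\le N^{\eta/2}$ and $b$ with $|s_0f''(N)-b|\le N^{-\eta/2}$. Put
\[
f_0(x)=f(x)-\frac{bx(x-s_0)}{2s_0}-b'x,
\]
where the integer $b'$ is chosen so that $|f_0'(N)|\le1$. Then $e(f(n)-f_0(n))$ has period $s_0$.

Let $s$ be either $s_0H^3$ or $s_0H^{12}$. By \eqref{third},
\begin{equation}\label{sizes}
H^3\le s\le N^{1/4},\qquad sf_0^{(j)}\ll_jH^{-13}N^{2-j}\quad(j\ge1).
\end{equation}
So all derivatives of $F(t)=(s/N)f_0'(Nt^2)$ are $O(H^{-13})$.

Apply Lemma \ref{part} to $F'$ and $F''$ with the smaller value of $s$, and pass to the larger value if (i) below fails. This divides $[1,\sqrt2]$ into $\lessapprox1$ intervals $I$. Those shorter than $20/J$ contribute $\lessapprox N/J$. On each of the others, one of the following holds:
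\begin{enumerate}
\item[(i)] $|F''|\le H^{-3}N^{-1/2}$;
\item[(ii)] $|F''|\asymp\sigma$ and $|F'|\asymp\sigma_1$, where $\sigma\gg H^6N^{-1/2}$ and $\sigma_1\gg\sigma/J$.
\end{enumerate}
The bound on $\sigma_1$ follows from $|I|\ge1/J$.

Let $I_l$ be $I$ with a segment of length $l/J$ removed at each end. At a cost $\lessapprox N/J$, insert a smooth cutoff in $\sqrt{n/N}$ supported in $I_5$. We are left with
\[
S_I=\sum_n\lambda_g(n)a(n),\qquad a(n)=K(n)e(f_0(n)),
\]
where $|K|\le1$ and
\begin{equation}\label{Kinv}
K(n+s)-K(n)\ll sN^{-\eta}+sJ/N\ll H^{-13}.
\end{equation}
It suffices to prove $S_I\ll NJ^{-1/6}$.

\subsection{An approximate symmetry}
Let $\tau$ range over $\mathcal S=[0,1)\times[1/J,2/J]$. Put $\chi=\chi'(u/\sqrt N)\chi''(J(\xi-x))$. Here $\chi'$ is supported in $I_3$, equals $1$ on $I_4$ and is smooth at scale $1/J$, while $\chi''$ is a fixed bump function on $[-1,1]$. Both take values in $[0,1]$. In $L^2(\mathcal S\times\mathbb R^2,dm)$, Lemma \ref{repro} gives
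\begin{equation}\label{SI}
S_I\ll|\langle\chi\Psi,\chi\Theta\rangle|+1,\qquad\|\chi\Psi\|^2+\|\chi\Theta\|^2\ll N .
\end{equation}

Define $h$, as a function of $p=v/\sqrt N$, by
\[
h=\frac sN\big(f_0'(u^2)-\xi\big)\qquad\text{for }u/\sqrt N\in I_2,\ |\xi-x|\le2/J,
\]
and cut it off smoothly inside $u/\sqrt N\in I_1$, $|\xi-x|\le3/J$. Let $0\le j<H$ and $t=js$. Near $\operatorname{supp}\chi$, the flow of $X_h$ for time $j$ takes $v$ to the point $v_t$ with
\[
u_t^2=u^2+t,\qquad\xi_t=\xi+P'(u^2),\qquad\text{where }P(n)=f_0(n+t)-f_0(n).
\]
Moreover,
\[
e^{j\cL_h}\Phi(v)=e\big(P(u^2)-u_t^2\xi_t+u^2\xi\big)\Phi(v_t).
\]
By \eqref{sizes}, both $\xi_t-\xi$ and $t/N$ are $O(H^{-12})$.

Compare the term $n+t$ of $e^{j\cL_h}(\chi\Theta)$ with the term $n$ of $\chi\Theta$. Both are negligible unless $|\sqrt n-u|\le J$. Apart from the Gaussian factors, their phases differ by
\[
P(u^2)+P'(u^2)(n-u^2)-P(n)\ll H^{-12}N^{-1}(n-u^2)^2\ll J^2H^{-12}.
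\]
The Gaussian exponents also differ by $O(J^2H^{-12})$. So do the factors $\chi$, $\omega$, $(N/n)^{1/4}$ and, by \eqref{Kinv}, $K$. For fixed $u$, $y$ and $\xi-x$, both terms are constant multiples of $e(nx)$. Hence Parseval's identity gives
\[
\|e^{j\cL_h}(\chi\Theta)-\chi\Theta\|\ll\sqrt N/H .
\]
Average over $j$ in \eqref{SI} and apply Cauchy's inequality. We obtain
\begin{equation}\label{SB}
|S_I|^2\ll N\langle B\bPsi,\bPsi\rangle+\frac{N^2}{H^2},\qquad B=\chi\Big(\sum_{|j|<H}\frac{H-|j|}{H^2}e^{j\cL_h}\Big)\chi .
\end{equation}
Here $B$ acts on each component of $\bPsi$. We could add the other components because $0\le B\le1$.

\subsection{Folding to the fundamental domain}
For $\tau\in\cF$, let $\mathcal G(\tau)$ contain one matrix from each pair $\pm\fm\in\Gamma$ with $\fm\tau\in\mathcal S$. The lower rows satisfy $c\ne0$ and $|c\tau+d|^2\le Jy$, and they are pairwise non-proportional. So $\mathcal G(\tau)$ is empty unless $y\le J$. It has $O(J)$ elements, and their entries are $O(J)$.

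Let $B_\fm$ be the operator $B$ at $\fm\tau$, with $\chi$ and $h$ replaced by $\chi\circ\fm$ and $h\circ\fm$. The function $\chi\circ\fm$ is supported where $N/J\le\rho\le6N/J$. Let $\Omega$ be the part of $\cF\times\mathbb R^2$ defined by this condition, and put $\mathbf B=\sum_{\fm\in\mathcal G(\tau)}B_\fm$. By invariance, the spectral theorem and Lemma \ref{L4},
\begin{equation}\label{cube}
\langle B\bPsi,\bPsi\rangle^3=\langle\mathbf B\bPsi,\bPsi\rangle_\Omega^3\ll(N/J)^2\langle\mathbf B^3\bPsi,\bPsi\rangle_\Omega .
\end{equation}
For each $\tau$, only $O(J^2)$ terms of $\mathbf B^3$ contain a repeated matrix. These contribute $O(JN)$ to the last inner product.

Fix $\tau$ and distinct $\fm_1,\fm_2,\fm_3\in\mathcal G(\tau)$. Write $h_i$ and $\chi_i$ for the corresponding Hamiltonians and cutoffs, and put $\chi_0=\chi_1\chi_2\chi_3$. Since $y\le J$, the $h_i$ are supported in a fixed disc $|p|\ll1$. They satisfy \eqref{hbound}. Each $\cA_i$ commutes with each $\chi_j$ up to an operator of norm $O(1/H)$, so
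\begin{equation}\label{triple}
B_{\fm_1}B_{\fm_2}B_{\fm_3}=\chi_0\cA_1\cA_2\cA_3\chi_0+O(1/H).
\end{equation}

\subsection{Analysis of the brackets}
Write $\fm_ip=(m_i,\ell_i)^t$. Near $\operatorname{supp}\chi_0$ we have $\ell_i\in I$ and
\[
h_i=F(\ell_i)-\frac sN\,\frac{m_i}{\ell_i}.
\]
Let $\partial_i$ be the constant vector field with $\partial_i\ell_i=0$ and $\partial_im_i=1$. For $i\ne j$, the numbers $d_{ij}=\partial_j\ell_i=-d_{ji}$ are nonzero integers of size $O(J^2)$, and
\begin{equation}\label{rel}
d_{23}\ell_1+d_{31}\ell_2+d_{12}\ell_3=0 .
\end{equation}
We take $W_0=d_{23}h_1+d_{31}h_2+d_{12}h_3$.

\begin{lem}\label{brackets}
At every regular point of $\operatorname{supp}\chi_0$, some $W\in\cW$ satisfies \eqref{window}.
\end{lem}

\begin{proof}
In case (i) we use $W_0$. The three values $F'(\ell_i)$ differ by $O(H^{-3}N^{-1/2})$. So \eqref{rel} gives
\[
|dW_0|\ll J^{O(1)}\big(H^{-3}N^{-1/2}+s/N\big),
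\]
which proves the upper bound. For the lower bound, note that $\partial_i$ annihilates $F(\ell_i)$. Hence
\[
\partial_1\partial_2\partial_3W_0=\frac{2s}N\,d_{12}d_{23}d_{31}\big(\ell_1^{-3}+\ell_2^{-3}+\ell_3^{-3}\big).
\]
As the $\ell_i$ lie in $[1,\sqrt2]$, this has absolute value $\gg H^3/N$. Now \eqref{reg} gives $|dW_0|\ge H^2/N$.

In case (ii), every smooth $W$ satisfies
\begin{equation}\label{dbr}
2\,d\{h_i,W\}=F'(\ell_i)\,d\partial_iW+F''(\ell_i)\,\partial_iW\,d\ell_i+O\big(J^{O(1)}Z_0\big),
\end{equation}
where $Z_0=(s/N)(|dW|+|d^2W|)$. Put $Z=Z_0+\max_i|d\{h_i,W\}|$.

Evaluating \eqref{dbr} on $\partial_i$ gives $\sigma_1|\partial_i^2W|\ll J^{O(1)}Z$. A binary quadratic form is determined by its values in three distinct directions, so $\sigma_1|d^2W|\ll J^{O(1)}Z$. Returning to \eqref{dbr}, we get $\sigma|dW|\ll J^{O(1)}Z$. Since $s/N\le N^{-3/4}$, the term $Z_0$ can be absorbed into the left sides of these two inequalities. Therefore
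\[
\max_i|d\{h_i,W\}|\ge H^4N^{-1/2}|dW| .
\]

Start from $W=h_1$, which has $|dW|>H^{-2}N^{-1/2}$. Repeatedly replace $W$ by a bracket attaining the maximum. By \eqref{Wbound}, $|dW|$ drops below $H^{-2}N^{-1/2}$ by degree $D$. When this first happens, $|dW|\ge H^2/N$.
\end{proof}

\subsection{Conclusion}
Put
\[
\mathcal M(\tau)^4=\frac1N\int_{N/2J\le\rho\le8N/J}|\bPsi|^4dv .
\]
By Lemma \ref{cov}, each component $\Phi$ of $\chi_0\bPsi(\tau,\cdot)$ has $\|\Phi\|_*\ll J^{O(1)}\mathcal M(\tau)$. By Lemma \ref{L4}, the integral of $\mathcal M^2$ over $\cF$ is $O(1)$.

Lemma \ref{brackets} allows us to apply Proposition \ref{dyn} to \eqref{triple}. So the triples of distinct matrices contribute
\[
\ll J^{O(1)}N\big(N^{-\delta_0}+H^{-1}\big)\ll N
\]
to $\langle\mathbf B^3\bPsi,\bPsi\rangle_\Omega$, by the choice of $\kappa$. Then \eqref{cube} gives $\langle B\bPsi,\bPsi\rangle\ll NJ^{-1/3}$, and \eqref{SB} gives $S_I\ll NJ^{-1/6}$. This proves Theorem \ref{B} with $\delta=\kappa/7$.

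\appendix
\section{Smooth functions}

\begin{lem}\label{part}
Let $U$ be real and smooth on an interval of bounded length, with $U^{(j)}\ll_j1$ for $j\ge0$. The interval can be divided into $\lessapprox1$ subintervals, on each of which either $|U|\le N^{-2}$ or $|U|$ varies by a factor of at most $4$.
\end{lem}

\begin{proof}
On intervals of length $N^{-\ep}$, Taylor polynomials of degree $O(1/\ep)$ approximate $U$ within $N^{-3}$. Subdivide where these polynomials cross the values $\pm2^j$ with $N^{-2}/4\le2^j\ll1$.
\end{proof}

\begin{lem}\label{remez}
Let $\Delta\asymp N^{\theta/100}$, and let $W$ be smooth on $\mathbb R^2$ with $\partial^\alpha W\ll_\alpha\Delta^{|\alpha|}$. The points $p$ of a fixed disc at which \eqref{reg} fails have measure $O(\Delta^{-c})$, for some $c=c(\theta)>0$.
\end{lem}

\begin{proof}
Cover the disc by a grid of squares $Q$ of side $\Delta^{-2}$. On the tripled square $3Q$, a Taylor polynomial $P$ of degree $n=O(1/\theta)$ approximates $dW$ within $N^{-3}$ in $C^2$. By rescaling, the derivatives of $P$ of order at most two are $O(\Delta^4\max_Q|P|)$ on $3Q$. So \eqref{reg} holds wherever $|P(p)|\ge\Delta^{-1}\max_Q|P|$. By the Remez inequality of Brudny\u\i{} and Ganzburg \cite{BrG}, the other points of $Q$ have measure $O(\Delta^{-1/n}|Q|)$.
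\end{proof}

\end{document}
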